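\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HFKh}{\widehat{\mathrm{HFK}}}
\newcommand{\HFLh}{\widehat{\mathrm{HFL}}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\half}{\frac12}
\DeclareMathOperator{\thk}{th}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Twisting and knot Floer homology for any number of twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_m$ be the result of adding $m$ full twists to a knot $K$ along an unknot $c$. We show that one finite expression gives the bigraded Poincar\'e polynomial of $\HFKh(K_m)$ for every integer $m$, whatever the winding number. In particular $\dim\HFKh(K_m)=e+\sum_i|m-m_i|$ for all $m$. Both this dimension and $\tau(K_m)$ are linear once $|m|\geq\half(\dim\HFKh(K)+1)$, and this bound is optimal. The thickness is eventually linear with slope $\lfloor x^2/4\rfloor$, where $x$ is the Thurston norm of the twisting disk. If $x\geq2$, at most three members of the family are thin, which is again optimal. These results strengthen theorems of Azarpendar, which concern large $m$ and nonzero winding number.
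\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The twisting problem}

Let $K\subset S^3$ be a knot and $c$ an unknot disjoint from it. For $m\in\Z$, surgery on $c$ with coefficient $-1/m$ turns $K$ into a knot $K_m\subset S^3$ with $m$ additional right-handed full twists. Two numbers are attached to the \emph{twist family} $\{K_m\}$:
\begin{itemize}
\item the winding number $\ell=\operatorname{lk}(K,c)$, which we take to be nonnegative;
\item the Thurston norm $x$ of the class, in the exterior of $K\cup c$, of a punctured disk bounded by $c$.
\end{itemize}
One has $x=0$ exactly when $c$ bounds a disk meeting $K$ at most once, and then the family is constant. We therefore assume $x\geq1$ throughout. Coefficients are in $\F=\F_2$.

Baker and Taylor \cite{BT} showed that the genus of $K_m$ is eventually linear in $m$. Lambert-Cole \cite{LC} described $\HFKh(K_m)$ for many twists on two parallel strands. For more parallel strands, Chen \cite{Chen} proved that the extremal coefficients of the Alexander polynomial stabilize, and Azarpendar \cite{Az1} did the same for the extremal knot Floer groups. Bounds on $\tau$ under twisting go back to Van Cott \cite{VC} and Roberts \cite{Rob}, and Ballinger and Dunkerley \cite{BD} recently gave twisting inequalities for $\Upsilon$.

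The closest work is Azarpendar's \cite{Az2}. Assuming $\ell\neq0$, he proves that the dimension of $\HFKh(K_m)$, the invariant $\tau(K_m)$ and the thickness are linear for sufficiently large $m$, and that any fixed number of extremal groups stabilize. The slopes and thresholds are not determined there, and the case $\ell=0$ is posed as a problem. That paper also records Chen Zhang's suggestion to use Zemke's form of the surgery formula, which is the route we take.

\subsection{Summary of the main results}

Since $\Delta_K(1)=1$, the part of $\HFKh(K)$ in even Maslov gradings has dimension
\[
r:=\tfrac12\big(\dim\HFKh(K)+1\big),
\]
and the odd part has dimension $r-1$. Our first theorem describes the total dimension on the whole family.

\begin{theo}\label{T:dim}
For any twist family there are integers $e,D\geq0$ and $m_1,\dots,m_D\in[-r,r]$ such that
\[
\dim\HFKh(K_m)=e+\sum_{i=1}^D|m-m_i|\qquad\text{for every }m\in\Z.
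\]
Thus the dimension is convex in $m$, and linear on each of the rays $m\geq r$ and $m\leq-r$. The bound $r$ is optimal for every value of $r$.
\end{theo}

This follows from a bigraded statement, for which we need some notation. Write
\[
P_m=\sum_{M,a}\dim\HFKh_M(K_m,a)\,q^Mt^a .
\]
A \emph{node} is a number $\sigma\in\Z+\frac{\ell-1}2$, and a \emph{level} is a number $s\in\Z+\frac\ell2$. We attach to them the monomials
\[
\zeta_\sigma=q^{\frac14-(\sigma-\frac\ell2)^2}\,t^{\ell\sigma},\qquad
w_s=\zeta_{s+\half}/\zeta_{s-\half}=q^{\ell-2s}t^\ell .
\]
For a monomial $w$ and $k\in\Z$, put
\[
[k]_w=\begin{cases}1+w+\dots+w^{k-1}&k\geq0,\\ q^{-1}(w^{-1}+w^{-2}+\dots+w^{k})&k<0,\end{cases}
\]
so that $[0]_w=0$. We consider two kinds of functions of $m$. In both, $\gamma$ is a fixed monomial in $q,t$ with coefficient one.
\begin{itemize}
\item A \emph{point} at the node $\sigma$ is a function $\gamma\,\zeta_\sigma^m$. It \emph{occupies} $\sigma$.
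\item A \emph{bar} at level $s$ with \emph{root} $k\in\Z$ is a function $\gamma\,\zeta_{s-\half}^m\,[m-k]_{w_s}$. It \emph{occupies} $s-\half$ and $s+\half$.
\end{itemize}

\begin{theo}\label{T:main}
For any twist family, the function $m\mapsto P_m$ is a finite sum of points and bars:
\[
P_m=\sum_{j=1}^e\gamma_j\,\zeta_{\sigma_j}^m+\sum_{i=1}^D\gamma_i'\,\zeta_{s_i-\half}^m\,[m-m_i]_{w_{s_i}}\qquad\text{for every }m\in\Z .
\]
All occupied nodes lie in $[-\frac x2,\frac x2]$, and both $\frac x2$ and $-\frac x2$ are occupied.
\end{theo}

For instance, the torus knots $T_{2,2m+1}$ have $\ell=2$, $x=1$, $w_0=q^2t^2$ and
\[
P_m=(q^{-2}t^{-1})^m\big([m+1]_{w_0}+qt\,[m]_{w_0}\big).
\]
The twist knots have $\ell=0$, $x=1$ and
\[
P_m=[m+1]_1+(qt+1+q^{-1}t^{-1})[m]_1 .
\]

We turn to the extremal groups. As in \cite{Az2}, let $F_K=\frac14\big((x-\ell)^2-1\big)$.

\begin{theo}\label{T:ext}
\begin{enumerate}
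\item If $\ell\geq1$, then $2g(K_m)-\ell xm$ is constant for large $m$. Moreover there is a constant $C$ such that, for large $m$, all $M$ and $0\leq j\leq\ell m-C$,
\[
\HFKh_M\big(K_m,g(K_m)-j\big)\cong\HFKh_{M-F_K}\big(K_{m+1},g(K_{m+1})-j\big).
\]
\item If $\ell=0$, then for each $a$ the function $\dim\HFKh(K_m,a)$ has the form given in Theorem \ref{T:dim}, for all $m\in\Z$. In particular $g(K_m)$ is constant, apart from at most one value of $m$.
\end{enumerate}
\end{theo}

The statements about the genus are due to Baker--Taylor \cite{BT} and Gabai \cite{Gab}; here they receive Floer-theoretic proofs. Part (1) extends \cite[Theorem 1.2]{Az2} from a fixed number of Alexander gradings to a number growing linearly in $m$. That theorem is phrased for the bottom groups, which in our conventions is the mirror statement about left-handed twists. The twist knots show that the extremal groups need not stabilize when $\ell=0$.

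\begin{theo}\label{T:tau}
For any twist family there are integers $t_\pm$ such that
\[
\tau(K_m)=\frac{\ell(\ell-1)}2\,m+t_\pm\qquad\text{whenever }\pm m\geq r .
\]
The bound $r$ is optimal for every value of $r$.
\end{theo}

The main content here is the threshold. The slope is the one predicted by the genus bound of \cite{OStau} and the slice genus asymptotics of \cite{BM}.

The \emph{thickness} $\thk$ of a knot is the difference between the largest and smallest values of $\delta=M-a$ on its knot Floer homology.

\begin{theo}\label{T:th}
For any twist family there are integers $u_\pm$ such that
\[
\thk(K_m)=\Big\lfloor\frac{x^2}4\Big\rfloor\,|m|+u_\pm\qquad\text{whenever }\pm m\geq r+1+\thk(K_{\pm(r+1)}).
\]
\end{theo}

This slope agrees with the computation for torus knots in \cite{JLPZ}. Because Theorem \ref{T:main} holds for all $m$, it also gives a bound that does not depend on the family.

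\begin{theo}\label{T:count}
Suppose $x\geq2$. For each integer $\theta\geq0$, at most $2\theta+3$ values of $m$ satisfy $\thk(K_m)\leq\theta$, and this bound is optimal for every $\theta$. In particular, $K_m$ is alternating or quasi-alternating for at most three values of $m$.
\end{theo}

The knots $T_{2,2m+1}$ show that the hypothesis $x\geq2$ is needed.

\subsection{Organization of the paper}

Section \ref{S:back} states the results we quote. Section \ref{S:cone} computes the homology of the mapping cone for $\frac1n$-surgery on $c$, for all $n\geq1$ at once. Section \ref{S:main} deduces Theorems \ref{T:main} and \ref{T:dim}. Sections \ref{S:ext}, \ref{S:tau} and \ref{S:th} treat the extremal groups, $\tau$ and the thickness.

Two ideas from elsewhere guided the argument. The first is the immersed curve picture of Hanselman, Rasmussen and Watson \cite{HRW}, used in \cite[Section 3]{Az2}, in which a straight segment meets a line of slope $m$ in $|p-mp'|$ points. The second is the classification of vector bundles on chains of projective lines \cite{DG}, on which Section \ref{S:cone} is modelled: a bar looks like the cohomology of a line bundle on one component. The proofs rely on neither theory.

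\subsection{Future work}

Our argument works over quotients of $\F[W,Z]$ in which $WZ=0$, and Lemma \ref{L:key} needs this. We therefore obtain no description of the full complex $\CFK(K_m)$, nor of $\Upsilon$. We also do not know which sums of points and bars come from twist families.

\section{Background}\label{S:back}

\subsection{Link Floer complexes}

Let $\cC$ be the link Floer complex of $K\cup c$ \cite{OSlinks}. It is free over $\F[W,Z,W_c,Z_c]$, where $W,Z$ belong to $K$ and $W_c,Z_c$ belong to $c$. It has Maslov gradings $\gr_w,\gr_z$ and Alexander gradings $a_K,a_c\in\Z+\frac\ell2$, with
\[
\gr_w-\gr_z=2(a_K+a_c).
\]
Each $W$-variable lowers $\gr_w$ by two and lowers the Alexander grading of its component by one. Each $Z$-variable preserves $\gr_w$ and raises that Alexander grading by one. We write $\CFK(K)$ for the knot complex over $\F[W,Z]$.

We use the following standard facts \cite{OSlinks,MO}.
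\begin{enumerate}
\item[(F1)] Up to homotopy equivalence, $\cC$ is freely generated by a basis of $\HFLh(K\cup c)$, and its differential vanishes when all variables are set to zero. The same holds for $\CFK(K)$ and $\HFKh(K)$.
\item[(F2)] Multiplication by $W_cZ_c$ is homotopic to multiplication by $WZ$.
\item[(F3)] Setting $Z_c=1$ gives a complex equivalent to $\CFK(K)$, with the same $\gr_w$ and with Alexander grading $a_K-\frac\ell2$. Setting $W_c=1$ does too, with the same $\gr_z$ and with Alexander grading $a_K+\frac\ell2$. The same holds with $K$ and $c$ exchanged.
\end{enumerate}
As $x\geq1$, the link is not split. The Thurston norm theorem \cite[Theorem 1.1]{OSnorm} then gives:
\begin{enumerate}
\item[(F4)] The largest and smallest values of $a_c$ on $\HFLh(K\cup c)$ are $\pm\frac{x+1}2$.
\end{enumerate}
In particular $\pm\frac x2$ are nodes.

\subsection{The surgery formula}

For a level $s$, let $\cC_s\subset\cC$ be the subcomplex where $a_c=s$. Let $\cB=\cC/(Z_c-1)$. We regard these as complexes over $\F[W,Z]$ with the bigrading $(M,a)=(\gr_w,a_K-\frac\ell2)$, and we record the bidegree $(M,a)$ by the monomial $q^Mt^a$. Let $v_s\colon\cC_s\to\cB$ be the map that sets $Z_c=1$.

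We need the version of the Ozsv\'ath--Szab\'o rational surgery formula \cite{OSrat} that keeps track of a second knot.

\begin{theo}[Zemke]\label{T:Z}
There is a homogeneous $\F[W,Z]$-linear homotopy equivalence $f\colon\cC/(W_c-1)\to\cB$ with the following property. Let $h_s\colon\cC_s\to\cB$ set $W_c=1$ and then apply $f$. For every $n\geq1$, the complex $\CFK(K_{-n})$ is homotopy equivalent over $\F[W,Z]$ to the completed mapping cone of the zigzag
\[
\cdots\ \cB\xleftarrow{v_s}\cC_s\xrightarrow{h_s}\cB\xleftarrow{v_s}\cdots\xleftarrow{v_s}\cC_s\xrightarrow{h_s}\cB\xleftarrow{v_{s+1}}\cC_{s+1}\xrightarrow{h_{s+1}}\cdots
\]
in which the levels increase and each $\cC_s$ appears $n$ times. The equivalence is bigraded once the bigrading of each term is suitably shifted.
\end{theo}

This cone is the box tensor product of the module $\mathcal D_{1/n}$ of a rationally framed solid torus \cite[Proposition 18.5]{Z1} with the surgery bimodule of $K\cup c$. It computes $\CFK(K_{-n})$ by the gluing theorem and the sublink formula \cite[Theorem 1.6 and Corollary 9.2]{Z2}, whose gradings are treated in \cite[Section 10]{Z2}. It is also the satellite formula \cite[Equation (1.1)]{CZZ} for an unknotted companion. We determine the shifts in Lemma \ref{L:gr}.

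\subsection{Zigzags and pencils}\label{SS:kron}

A finite zigzag of linear maps between finite-dimensional vector spaces is a direct sum of \emph{intervals}. An interval has a one-dimensional space at each of some consecutive vertices, joined by isomorphisms.

Let $\bar v,\bar h\colon\bar A\to\bar B$ be maps of finite-dimensional bigraded spaces, of degrees $1$ and $w$. Such a \emph{pencil} is a direct sum of bigraded pencils of the following types, where $k\geq0$.
\begin{enumerate}
\item[($\mathrm R_v$)] $\bar v$ is invertible.
\item[($\mathrm R_h$)] $\bar h$ is invertible.
\item[($\mathrm I_k$)] There are bases $y_0,\dots,y_k$ and $e_1,\dots,e_k$ with $\bar vy_i=e_i$ and $\bar hy_i=e_{i+1}$, where $e_0=e_{k+1}=0$.
\item[($\mathrm P_k$)] There are bases $y_1,\dots,y_k$ and $e_0,\dots,e_k$ with $\bar vy_i=e_{i-1}$ and $\bar hy_i=e_i$.
\end{enumerate}
If $w\neq1$, this is the interval decomposition of the zigzags formed by the homogeneous parts. If $w=1$, it is Kronecker's theorem applied in each bidegree. See \cite[Chapter VIII]{ARS} for both results.

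\section{Properties of the mapping cone}\label{S:cone}

In this section $n\geq1$ and $m=-n$. Our goal is the following half of Theorem \ref{T:main}.

\begin{prop}\label{P:half}
There is a finite sum of points and bars that equals $P_m$ for all $m\leq-1$. Its occupied nodes lie in $[-\frac x2,\frac x2]$ and include $\pm\frac x2$.
\end{prop}

\subsection{General structure}

Let $R$ be $\F=\F[W,Z]/(W,Z)$ or $\F[Z]=\F[W,Z]/(W)$. The second ring is needed only in Section \ref{S:tau}. Put
\[
A_s=H_*(\cC_s\otimes R),\qquad B=H_*(\cB\otimes R)\cong H_*(\CFK(K)\otimes R),
\]
and keep the names $v_s,h_s$ for the induced maps. By (F2), $W_cZ_c$ acts as zero on $A_s$. Hence $A_s$ is finitely generated over $R$.

\begin{lemm}\label{L:trunc}
The map $v_s$ is a homotopy equivalence for $s\geq\frac{x+1}2$, and so is $h_s$ for $s\leq-\frac{x+1}2$. For $R=\F$, neither $v_{(x-1)/2}$ nor $h_{-(x-1)/2}$ is an isomorphism on homology.
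\end{lemm}

\begin{proof}
Use the model of (F1). The complex $\cB$ is the direct limit of the injections $Z_c\colon\cC_s\to\cC_{s+1}$. The cokernel of such an injection is spanned over $\F[W,Z]$ by the elements $W_c^i\mathbf y$, where $\mathbf y$ is a generator with $a_c(\mathbf y)=s+1+i$. By (F4) it vanishes for $s\geq\frac{x+1}2$. For $s=\frac{x-1}2$ and $R=\F$, it is the nonzero top group of $\HFLh$, with zero differential. The argument for $h$ is symmetric.
\end{proof}

Fix a level $S\geq\frac{x-1}2$. By Lemma \ref{L:trunc} the two tails of the cone beyond the levels $\pm S$ are acyclic subcomplexes, and we discard them. Taking the homology of each remaining term gives a finite two-term complex
\[
(X_n,\partial):\qquad A_{-S}\xrightarrow{h}B\xleftarrow{v}\ \cdots\ \xrightarrow{h}B\xleftarrow{v}A_S
\]
with $n$ copies of each $A_s$, and an exact sequence
\begin{equation}\label{E:ses}
0\to\coker\partial\to H_*(\CFK(K_m)\otimes R)\to\ker\partial\to0 .
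\end{equation}
There are $n-1$ \emph{inner} copies of $B$ at each level. One further copy, which we place at the node $s+\half$, separates level $s$ from level $s+1$.

The next lemma is what distinguishes $X_n$ from an arbitrary zigzag.

\begin{lemm}\label{L:key}
We have $v_s(A_s)\subset v_{s+1}(\ker h_{s+1})$ and $h_s(A_s)\subset h_{s-1}(\ker v_{s-1})$.
\end{lemm}

\begin{proof}
Let $y\in A_s$. Then $v_{s+1}(Z_cy)=v_s(y)$, while $h_{s+1}(Z_cy)=h_s(W_cZ_cy)=0$. For the second inclusion, use $W_cy$ instead.
\end{proof}

\subsection{Gradings}

The map $v_s$ preserves the bigrading. By (F3) and $\gr_w-\gr_z=2(a_K+s)$, the map $h_s$ changes $(M,a)$ by $(\ell-2s,\ell)$. That is, it has degree $w_s$.

\begin{lemm}\label{L:gr}
In the cone, degrees in the $j$-th copy of $A_s$ are multiplied by $\zeta_{s-\half}^m\,w_s^{1-j}$, for $1\leq j\leq n$. Degrees in the copy of $B$ to its right are multiplied by $q^{-1}\zeta_{s-\half}^m\,w_s^{-j}$. In particular the factor at the node $\sigma$ is $q^{-1}\zeta_\sigma^m$.
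\end{lemm}

\begin{proof}
These factors make the differential homogeneous of degree $q^{-1}$. All the maps in the zigzag of Theorem \ref{T:Z} are nonzero, so the factors are correct up to one common monomial.

To find this monomial, take $S\geq\frac\ell2+1$ and set $W=0$, $Z=1$. By (F2) and (F3), $\cC$ becomes equivalent to $\F[W_c,Z_c]/(W_cZ_c)$, generated in $\gr_w=0$ and $a_c=\frac\ell2$. So all $A_s$ and $B$ become one-dimensional, $v_s\neq0$ exactly when $s\geq\frac\ell2$, and $h_s\neq0$ exactly when $s\leq\frac\ell2$. It follows that
\begin{equation}\label{E:loc}
\parbox{0.8\textwidth}{$\partial$ becomes surjective, and its kernel is spanned by one element, which is nonzero in every copy of $A_{\ell/2}$.}
\end{equation}
This element generates $\widehat{\mathrm{HF}}(S^3)$, so it must have $M=0$. Our factors agree with this, since $\zeta_{(\ell\pm1)/2}$ do not involve $q$.

Setting $W=1$, $Z=0$ instead, the generator is carried by level $-\frac\ell2$ and must have $M-2a=0$. At that level the unshifted $M-2a$ equals $\gr_z$. The monomial $\zeta_\sigma$ has $M-2a=\frac14-(\sigma+\frac\ell2)^2$, which vanishes for $\sigma=-\frac\ell2\pm\half$. So our factors agree again, and the common monomial is $1$.
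\end{proof}

\subsection{Reducing the complex}\label{SS:red}

For the rest of this section $R=\F$ and $S=\frac{x-1}2$. By \eqref{E:ses}, $P_m$ is the Poincar\'e polynomial of $H_*(X_n)$. Put
\[
B_s^v=v_s(\ker h_s),\qquad B_s^h=h_s(\ker v_s).
\]
Define a subcomplex $Y\subset X_n$ as follows. In each copy of $A_s$, take $\ker v_s+\ker h_s$. In a copy of $B$ with $A_s$ on its left and $A_{s'}$ on its right, take $B^h_s+B^v_{s'}$. The differential of $Y$ is surjective, so $H_*(X_n)\cong H_*(Y)\oplus H_*(X_n/Y)$.

The homology of $Y$ consists of the following pieces, whose degrees are read from Lemma \ref{L:gr}.
\begin{itemize}
\item There are $n$ copies of $\ker v_s\cap\ker h_s$. Since $\sum_{j=1}^nw_s^{1-j}=qw_s[m]_{w_s}$, each basis vector gives a bar at level $s$.
\item There is a copy of $B_s^h\cap B_s^v$ for each inner $B$. Since $\sum_{j=1}^{n-1}w_s^{-j}=q[m+1]_{w_s}$, each basis vector gives a bar at level $s$.
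\item There is a copy of $B_s^h\cap B_{s+1}^v$ for the $B$ at the node $s+\half$. This gives points.
\item There is a copy of $B_S^h$ from the last term of the zigzag, and a copy of $B_{-S}^v$ from the first. These give points at $\frac x2$ and $-\frac x2$.
\end{itemize}

The quotient $X_n/Y$ is a zigzag of the same shape, made of the spaces
\[
\bar A_s=\frac{A_s}{\ker v_s+\ker h_s},\qquad
\bar B_s=\frac B{B_s^h+B_s^v},\qquad
N_{s+\half}=\frac B{B_s^h+B_{s+1}^v}.
\]
At the two outer nodes we put $N_{\pm x/2}=0$. The map $v_s$ induces $\bar v\colon\bar A_s\to\bar B_s$ and $\phi\colon\bar A_s\to N_{s-\half}$. The map $h_s$ induces $\bar h\colon\bar A_s\to\bar B_s$ and $\psi\colon\bar A_s\to N_{s+\half}$.

\begin{lemm}\label{L:vanish}
Let $y\in\bar A_s$. If $\bar hy\in\im\bar v$, then $\psi y=0$. If $\bar vy\in\im\bar h$, then $\phi y=0$.
\end{lemm}

\begin{proof}
In the first case, $h_s$ sends a lift of $y$ into $v_s(A_s)+B_s^h$. By Lemma \ref{L:key} this space lies in $B_{s+1}^v+B_s^h$. The second case is symmetric.
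\end{proof}

\subsection{The homology of one level}\label{SS:level}

The space $N=\bigoplus_\sigma N_\sigma$ is a subcomplex of $X_n/Y$. The quotient is the direct sum over $s$ of the complexes
\begin{equation}\label{E:block}
\bar A_s^{\,n}\to\bar B_s^{\,n-1},\qquad(z_j)_j\mapsto(\bar hz_j+\bar vz_{j+1})_j .
\end{equation}
The connecting homomorphism is the map $\ev(z)=\phi z_1+\psi z_n$ from the kernels of \eqref{E:block} to $N$. Thus $H_*(X_n/Y)$ is the sum of the cokernels of \eqref{E:block}, of $\ker\ev$ and of $\coker\ev$.

Decompose each pencil $(\bar A_s,\bar B_s,\bar v,\bar h)$ as in Subsection \ref{SS:kron}. We examine the types in turn, writing $\zeta=\zeta_{s-\half}$ and $w=w_s$. We write $y_{i,j}$ and $e_{i,j}$ for the $j$-th copies of $y_i$ and $e_i$.

\smallskip
\emph{Type $\mathrm I_k$.} Both maps are onto, so $\ev=0$ by Lemma \ref{L:vanish}. Each $e_{i,j}$ is hit by exactly the two basis vectors $y_{i-1,j}$ and $y_{i,j+1}$. So \eqref{E:block} is onto, and its kernel has one basis vector for each value $d=i-j\in[-n,k-1]$. The contribution to $P_m$ is
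\[
\deg(y_0)\,\zeta^m\sum_{d=m}^{k-1}w^{d+1}=\deg(y_0)\,qw^{k+1}\,\zeta^m\,[m-k]_w ,
\]
which is a bar.

\smallskip
\emph{Types $\mathrm R_v$ and $\mathrm R_h$.} Here \eqref{E:block} is onto. For type $\mathrm R_v$ a kernel element is freely determined by $z_1$, and $\ev(z)=\phi z_1$ by Lemma \ref{L:vanish}. For type $\mathrm R_h$ it is freely determined by $z_n$, and $\ev(z)=\psi z_n$.

So these types give, for each node $\sigma$, a map into $N_\sigma$ that does not depend on $n$. All degrees in its source and target are fixed multiples of $\zeta_\sigma^m$. Its kernel therefore contributes points. Let $N'_\sigma$ be its cokernel and $N'=\bigoplus N'_\sigma$. From now on $\ev$ denotes the induced map into $N'$ from the remaining kernels, those of type $\mathrm P$.

\smallskip
\emph{Type $\mathrm P_k$.} Let $\gamma=\deg(e_0)$. The differential is $y_{i,j}\mapsto e_{i-1,j-1}+e_{i,j}$, where terms with second index $0$ or $n$ are omitted. The complex splits into paths indexed by $d=i-j$. On such a path the $y$'s have degree $\gamma\zeta^mw^d$ and the $e$'s have degree $q^{-1}\gamma\zeta^mw^d$.

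A nonempty path begins with a $y$ exactly when $d\geq0$, and ends with a $y$ exactly when $d\leq k-n$. We get one kernel element $\sum_jy_{d+j,j}$ for each $0\leq d\leq k-n$, and one cokernel element for each $k-n<d<0$. Put
\[
\langle i,j\rangle=w^i[j-i+1]_w=\begin{cases}\sum_{d=i}^jw^d&j\geq i-1,\\ q^{-1}\sum_{d=j+1}^{i-1}w^d&j\leq i-1.\end{cases}
\]
Then the homology of \eqref{E:block} has Poincar\'e polynomial
\begin{equation}\label{E:Pk}
\gamma\,\zeta^m\,\langle0,m+k\rangle .
\end{equation}
By Lemma \ref{L:vanish}, $\phi y_i=0$ for $i>1$ and $\psi y_i=0$ for $i<k$. So the image of $\ev$ on this summand is
\begin{equation}\label{E:ev}
\operatorname{span}(\phi y_1,\psi y_k)\ \text{ if }n<k,\qquad
\operatorname{span}(\phi y_1+\psi y_k)\ \text{ if }n=k,\qquad
0\ \text{ if }n>k.
\end{equation}
In the cone, $\phi y_1$ and $\psi y_k$ lie in degrees $q^{-1}\gamma\zeta^m$ and $q^{-1}\gamma\zeta^mw^{m+k}$.

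\subsection{Joining the levels}

Write $P(\cdot)$ for the Poincar\'e polynomial with respect to the degrees in the cone. The part of $P_m$ not yet accounted for is
\begin{equation}\label{E:rest}
\sum_{\text{summands of type P}}\gamma\,\zeta^m\langle0,m+k\rangle\ +\ P(N')\ -\ (1+q)\,P(\im\ev).
\end{equation}
Summands of type $\mathrm P_0$ give bars directly. For $k\geq1$, let $U_{k,s}$ be the bigraded space with one basis vector, of degree $\gamma$, for each summand of type $\mathrm P_k$ at level $s$. Define
\[
\phi_k\colon U_{k,s}\to N'_{s-\half},\qquad\psi_k\colon U_{k,s}\to N'_{s+\half}
\]
by sending this vector to $\phi y_1$ and $\psi y_k$. Let $N'_{\geq k}$ be the sum of the images of $\phi_j$ and $\psi_j$ over all levels and all $j\geq k$. Put
\[
Q_k=N'_{\geq k}/N'_{\geq k+1}=\bigoplus_\sigma Q_{k,\sigma}.
\]
The quotient $N'/N'_{\geq1}$ contributes points to \eqref{E:rest}. By \eqref{E:ev},
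\[
\im\ev=N'_{\geq n+1}+(\phi_n+\psi_n)\Big(\bigoplus_sU_{n,s}\Big).
\]
Hence $P(\im\ev)$ is the sum of $P(Q_k)$ over $k>n$, plus the Poincar\'e polynomial of the image of $\phi_n+\psi_n$ in $Q_n$.

Fix $k\geq1$ and consider the zigzag
\[
\cdots\to Q_{k,s-\half}\xleftarrow{\phi_k}U_{k,s}\xrightarrow{\psi_k}Q_{k,s+\half}\leftarrow\cdots .
\]
Give its terms the degrees they have in the cone when $n=k$. Then all its maps have degree $q^{-1}$, so it decomposes into homogeneous intervals. This changes the basis of $U_{k,s}$, but not the multiset of its degrees, so the first sum in \eqref{E:rest} is unaffected.

Suppose an interval has $p$ basis vectors in the $U$'s and $p'$ in the $Q$'s. Then $|p-p'|\leq1$, and $p\geq1$ because $Q_k$ is spanned by the images. Attach each $Q$-vector to an adjacent $U$-vector, injectively if $p'\leq p$ and surjectively if $p'\geq p$. The rank of $\phi_k+\psi_k$ on the interval is $\min(p,p')$. This is the number of $U$-vectors that have something attached.

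We can now divide the remaining terms of \eqref{E:rest} among the $U$-vectors. Take one of degree $\gamma$ in $U_{k,s}$. Let $\epsilon,\epsilon'\in\{0,1\}$ record whether a $Q$-vector is attached on its left and on its right. Its share is $\gamma\zeta^m$ times
\[
\langle0,m+k\rangle+q^{-1}(\epsilon+\epsilon'w^{m+k})-(1+q^{-1})\cdot
\begin{cases}\epsilon+\epsilon'w^{m+k}&n<k,\\ \max(\epsilon,\epsilon')&n=k,\\ 0&n>k.\end{cases}
\]
If $n<k$, this is $\sum_{d=\epsilon}^{m+k-\epsilon'}w^d$. If $n=k$, it is $1$, $0$ or $q^{-1}$ according as $\epsilon+\epsilon'$ is $0$, $1$ or $2$. If $n>k$, it is $q^{-1}\sum_{d=m+k+1-\epsilon'}^{\epsilon-1}w^d$. In all three cases it equals
\[
\langle\epsilon,\,m+k-\epsilon'\rangle=w^\epsilon\,[m+k+1-\epsilon-\epsilon']_w .
\]
So each summand of type $\mathrm P$ accounts for exactly one bar at its own level.

\begin{proof}[Proof of Proposition \ref{P:half}]
We have written $P_m$ as a sum of points and bars, and none of our choices depended on $n$. Only levels $|s|\leq S$ and nodes $|\sigma|\leq S+\half=\frac x2$ occur.

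By Lemma \ref{L:trunc}, $v_S$ is not an isomorphism. If $\ker v_S\neq0$, then $\ker v_S\cap\ker h_S\neq0$ or $B_S^h\neq0$. Subsection \ref{SS:red} then provides a bar at level $S$ or a point at $\frac x2$. If $\ker v_S=0$, then
\[
\dim\bar B_S-\dim\bar A_S=\dim B-\dim A_S>0 .
\]
So there is a summand of type $\mathrm P$ at level $S$, and hence a bar. In either case $\frac x2$ is occupied. The same argument with $h_{-S}$ shows that $-\frac x2$ is occupied.
\end{proof}

\section{The Poincar\'e polynomial and the total dimension}\label{S:main}

\subsection{Proof of Theorem \ref{T:main}}

Twisting is a homeomorphism of the solid torus $S^3\setminus N(c)$ that preserves a meridian disk. So for any $m_0$, the pair $(K_{m_0},c)$ has the same $\ell$ and $x$ as $(K,c)$. Translating the variable $m$ takes points to points and bars to bars, with the same occupied nodes. Proposition \ref{P:half} therefore gives, for each $m_0\geq2$, an expression of the required form that is valid for all $m<m_0$.

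Only finitely many expressions can arise in this way. Indeed, every term contributes at least one monomial to $P_0$ or $P_1$, and there is no cancellation. This bounds the number of terms. A bar with root $k$ contributes $|k|$ monomials to $P_0$, so the roots are bounded. There are finitely many possible nodes and levels. Given these data, each $\gamma$ is determined up to finitely many choices by $P_0$ and $P_1$.

Hence one expression arises for arbitrarily large $m_0$, and it is valid for all $m\in\Z$. \qed

\subsection{Proof of Theorem \ref{T:dim}}

Setting $q=t=1$ in Theorem \ref{T:main} gives the formula. The exponent $\ell-2s$ of $q$ in $w_s$ is even. So the $|m_i|$ monomials that the $i$-th bar contributes to $P_0$ all have the same Maslov parity, which gives $|m_i|\leq r$.

For optimality, take $K=T_{2,2r-1}$ with its braid axis. Then $\dim\HFKh(K_m)=|2m+2r-1|$. This is linear on $m\leq-r$, but not on $m\leq1-r$. \qed

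\begin{rema}
The slope $D$ can be read from the link. For $R=\F$ and an indeterminate $T$,
\[
D=\sum_{|s|\leq(x-1)/2}\Big(\dim A_s+\dim B-2\operatorname{rank}_{\F(T)}(v_s+Th_s)\Big).
\]
To see this, apply the reduction of Subsection \ref{SS:red} to the two-term complex $v_s+Th_s$. Its homology has dimension $\dim(\ker v_s\cap\ker h_s)+\dim(B_s^h\cap B_s^v)$ plus the number of summands of types $\mathrm I$ and $\mathrm P$. That is the number of bars we found at level $s$.
\end{rema}

\section{Stabilization of extremal knot Floer homologies}\label{S:ext}

We prove Theorem \ref{T:ext}, using the fact that $g(K_m)$ is the top $t$-degree of $P_m$ \cite{OSgenus}.

\begin{proof}[Proof of Theorem \ref{T:ext}]
Suppose $\ell\geq1$ and $m>r$. We have $\zeta_{x/2}=q^{-F_K}t^{\ell x/2}$. Divide the expression of Theorem \ref{T:main} by $\zeta_{x/2}^m$.
\begin{itemize}
\item A point at $\frac x2$ becomes a fixed monomial.
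\item A bar at level $s=\frac{x-1}2$ becomes $\gamma_i'\sum_{d=m_i+1}^mw_s^{-d}$, and $w_s$ has $t$-degree $\ell$.
\item Every other term has $t$-degree at most $-\ell m+C'$, for a constant $C'$.
\end{itemize}
After enlarging $C'$, it follows that $\zeta_{x/2}^{-m}P_m$ agrees in $t$-degrees above $-\ell m+C'$ with a fixed Laurent series in $t^{-1}$. This series is nonzero because $\frac x2$ is occupied. Both assertions of (1) follow.

If $\ell=0$, then $\zeta_\sigma$ and $w_s$ do not involve $t$. So each point and each bar stays in one Alexander grading, which gives the first assertion of (2). Let $a$ be the largest of these gradings. Then $\dim\HFKh(K_m,a)$ vanishes for at most one $m$, and $g(K_m)=a$ for all other $m$.
\end{proof}

\section{Stabilization of the tau invariant}\label{S:tau}

\subsection{Reading $\tau(K_m)$ from the cone}

Take $R=\F[Z]$, $s_0=\frac\ell2$ and $S\geq\max(s_0+1,\frac{x-1}2)$. Let $m=-n<0$. The invariant $\tau(K_m)$ is the least Alexander grading of a homogeneous non-torsion element of $H_*(\CFK(K_m)\otimes R)$. Such an element has $M=0$.

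By \eqref{E:loc}, $\coker\partial$ is torsion. So by \eqref{E:ses} we may compute $\tau(K_m)$ in $\ker\partial$. For a homogeneous $z\in\ker\partial$, let $b(z)\in B$ be the image under $v_{s_0}$ of its entry in the first copy of $A_{s_0}$. Again by \eqref{E:loc}, $z$ is non-torsion exactly when $b(z)$ is. This copy of $A_{s_0}$ is shifted by $\zeta_{(\ell-1)/2}^m=t^{m\ell(\ell-1)/2}$. Therefore
\begin{equation}\label{E:tau}
\tau(K_m)-\tfrac{\ell(\ell-1)}2\,m=\min\{a(b):b\in\Omega_n\},
\end{equation}
where $\Omega_n\subset B$ is the set of non-torsion elements of the form $b(z)$, for homogeneous $z\in\ker\partial\subset X_n$.

\begin{lemm}\label{L:Omega}
The set $\Omega_n$ is the same for all $n\geq r$.
\end{lemm}

\begin{proof}
Write $b\to_sb'$ if some $y\in A_s$ has $v_sy=b$ and $h_sy=b'$. This is a homogeneous $\F[Z]$-linear relation. Let $B_M$ be the part of $B$ in Maslov grading $M$. By (F1) it is a subquotient of a free $\F[Z]$-module of rank $\dim\HFKh_M(K)$. So every submodule of $B_M$ can be generated by that many elements.

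Let $n,n'\geq r$ and $b_0\in\Omega_n$. The corresponding cycle gives homogeneous chains
\[
b_{-r}\to_{s_0-1}\cdots\to_{s_0-1}b_0\qquad\text{and}\qquad b_0\to_{s_0}\cdots\to_{s_0}b_r .
\]
We modify them to obtain a cycle in $X_{n'}$.

In the first chain, $b_{-j}\in B_{-2j}$, because $w_{s_0-1}=q^2t^\ell$. At most $r$ even Maslov gradings carry nonzero $\HFKh(K)$. Hence $b_{-j}=0$ for some $1\leq j\leq r$.

In the second chain, all terms lie in $B_0$ and their Alexander gradings are nondecreasing. Let $\Lambda$ be the submodule they generate. Suppose that no $b_i$ lies in the submodule generated by the earlier terms. Then $b_0,\dots,b_r$ are linearly independent in $\Lambda/Z\Lambda$, since in each Alexander grading $Z\Lambda$ is spanned by multiples of terms of lower grading. This is impossible, as $\Lambda$ needs at most $r$ generators.

So some $b_i$ with $i\geq1$ lies in the submodule $\Lambda'$ generated by $b_0,\dots,b_{i-1}$. By linearity, every homogeneous element of $\Lambda'$ is related to a homogeneous element of $\Lambda'$. We thus obtain an infinite homogeneous chain
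\[
b_0\to_{s_0}b_1'\to_{s_0}b_2'\to_{s_0}\cdots .
\]

Now define $z'\in X_{n'}$ as follows.
\begin{itemize}
\item The last $j$ copies of $A_{s_0-1}$ carry the chain from $0=b_{-j}$ to $b_0$.
\item The copies of $A_{s_0}$ carry the chain from $b_0$ to $b'_{n'}$.
\item The first copy of $A_{s_0+1}$ carries an element of $\ker h_{s_0+1}$ that $v_{s_0+1}$ sends to $b'_{n'}$. It exists by Lemma \ref{L:key}, because the chain continues and so $b'_{n'}\in v_{s_0}(A_{s_0})$.
\end{itemize}
All other entries are zero. Then $z'$ is a homogeneous cycle with $b(z')=b_0$. Hence $\Omega_n\subset\Omega_{n'}$, and equality follows by symmetry.
\end{proof}

\subsection{Proof of Theorem \ref{T:tau}}

For $m\leq-r$, combine \eqref{E:tau} with Lemma \ref{L:Omega}. For $m\geq r$, apply this to the mirror of $K\cup c$, with the orientation of $c$ reversed. Mirroring preserves $\ell$, $x$ and $r$, and changes the signs of $m$ and $\tau$.

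For optimality, take $K=T_{2,2r-1}$ with its braid axis again. Then $K_{-r}$ and $K_{1-r}$ are both unknots, although the slope is $1$. \qed

\section{Stabilization of thickness}\label{S:th}

\subsection{The central node}

The $\delta$-degrees of our monomials are
\begin{equation}\label{E:delta}
\delta(\zeta_\sigma)=\tfrac{1-\ell^2}4-\sigma^2,\qquad\delta(w_s)=-2s .
\end{equation}
For $m>r$, every bar is a nonempty geometric progression. Its two end monomials are fixed multiples of $\zeta_{s-\half}^m$ and $\zeta_{s+\half}^m$. The gradings $M$, $a$ and $\delta$ take their extreme values on the bar at these ends.

\begin{lemm}\label{L:central}
Some node with $|\sigma|\leq\half$ is occupied.
\end{lemm}

\begin{proof}
Suppose not. If $\ell\geq1$, then each term occupies only positive nodes or only negative nodes. So $P_m$ has no monomial with $a=0$ when $m$ is large. But the constant coefficient of the symmetrized Alexander polynomial of a knot is odd.

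If $\ell=0$, then $\zeta_\sigma$ has negative $q$-degree at every occupied node. So $P_m$ has no monomial with $M=0$ when $m$ is large. This contradicts the spectral sequence from $\HFKh(K_m)$ to $\widehat{\mathrm{HF}}(S^3)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:th}}

Let $m\geq r+1$. The largest and smallest $\delta$-gradings of $\HFKh(K_m)$ are the maximum and minimum of finitely many linear functions of $m$, one for each point and each end of a bar. By \eqref{E:delta} their slopes are $\frac{1-\ell^2}4-\sigma^2$, with $\sigma$ occupied.

The smallest slope occurs at $\sigma=\pm\frac x2$. By Lemma \ref{L:central}, the largest occurs at $\sigma=0$ if $x$ is even, and at $|\sigma|=\half$ if $x$ is odd. These two slopes differ by $\lfloor x^2/4\rfloor$.

Distinct slopes differ by at least one, and at $m=r+1$ the functions differ by at most $\thk(K_{r+1})$. So for $m\geq r+1+\thk(K_{r+1})$, the maximum is attained by a fixed function of largest slope and the minimum by a fixed function of smallest slope. Negative $m$ follows by mirroring. \qed

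\subsection{Proof of Theorem \ref{T:count}}

Suppose first that there is a bar at a level $s\neq0$, with root $k$. By \eqref{E:delta} its $|m-k|$ monomials have distinct $\delta$-gradings. So $\thk(K_m)\leq\theta$ forces $|m-k|\leq\theta+1$, which allows $2\theta+3$ values of $m$.

Otherwise all bars are at level $0$. Since $x\geq2$, the node $\frac x2$ is then occupied by a point. By Lemma \ref{L:central} there is also a central term, which is either a point with $|\sigma|\leq\half$ or a bar at level $0$ with some root $k$.

Subtract the $\delta$-grading of the point at $\frac x2$ from that of the central term. If the central term is a point, the result is $\lfloor x^2/4\rfloor m+\kappa$ for a constant $\kappa$. If it is a bar, the result is $\lfloor x^2/4\rfloor m+\kappa$ for $m>k$ and $\lfloor x^2/4\rfloor m+\kappa-1$ for $m<k$. In both cases we have a strictly increasing integer-valued function, defined for all but at most one $m$. It lies in $[-\theta,\theta]$ at most $2\theta+1$ times. So at most $2\theta+2$ values of $m$ satisfy $\thk(K_m)\leq\theta$.

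Quasi-alternating knots, which include the alternating ones, have thickness zero \cite{MOqa}. This gives the last assertion. Optimality is shown by the following example. \qed

\begin{exem}
Let $K$ be the closure of the $3$-braid $\sigma_1\sigma_2^{-1}$, and let $c$ be its axis. Then $\ell=3$ and $x=2$. The knot $K_0$ is trivial, and $K_{\pm1}=T_{2,\pm5}$.

Theorem \ref{T:dim} at $m=0$ gives $e+\sum|m_i|=1$. The dimensions at $m=1$ and $m=-1$ agree, so all roots are zero. Hence the linear functions in the proof of Theorem \ref{T:th} compute the extreme $\delta$-gradings for all $m\geq1$. They coincide at $m=1$, because $T_{2,5}$ is thin, and their slopes take two values differing by one.

Thus $\thk(K_m)=m-1$ for $m\geq1$. As $K_{-m}$ is the mirror of $K_m$, exactly $2\theta+3$ values of $m$ satisfy $\thk(K_m)\leq\theta$. The three thin members are all alternating.
\end{exem}

\end{document}
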